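\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[The product formula for sofic mean dimension]{Expanding approximation sequences and\\the product formula for sofic mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action of an infinite amenable group, the $n$-th Cartesian power has $n$ times the mean dimension of the action. We show that this product formula fails for sofic mean dimension, and that it fails as badly as possible. Take any sofic approximation sequence formed by finite actions with a uniform spectral gap. Such sequences exist for finitely generated nonabelian free groups and for infinite residually finite Kazhdan groups. We construct an action which is isomorphic to its own square and has sofic mean dimension $1$. If every member of the sequence is replaced by $n$ disjoint copies of itself, the value becomes $1/n$.

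Following Jin and Qiao, we study powers at a fixed scale and absorb exceptional coordinates into cones. The new ingredients are constraints which tie the statistics of a configuration to a global parameter, and a parameter space built from the Brown--Comenetz dual of the sphere spectrum.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Mean dimension counts the real parameters, per group element, that are needed to describe an orbit. It was proposed by Gromov \cite{Gromov} and developed for amenable groups by Lindenstrauss and Weiss \cite{LW}. Li \cite{Li} extended it to actions of a sofic group $G$ on a compact metrizable space $X$. His invariant $\mdim_\Sigma(X,G)$ involves a sofic approximation sequence $\Sigma$, and it is the classical mean dimension when $G$ is infinite and amenable. Definitions are collected in Section 2.

One of the first things to ask about a dimension is how it behaves under products. Covering dimension is merely subadditive: Boltyanskii found a two-dimensional compactum whose square is three-dimensional. Mean dimension and sofic mean dimension are subadditive too \cite{LW,Li}, and Tsukamoto \cite{Tsukamoto} showed that the inequality can be strict for two different systems. For the powers of a single system, however, Jin and Qiao \cite{JQ1} proved the \textit{product formula}
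\begin{equation}\label{formula}
\mdim_\Sigma(X^n,G)=n\cdot\mdim_\Sigma(X,G)\qquad(n\in\N)
\end{equation}
for all actions of infinite amenable groups. In \cite{JQ2} they expressed the sofic mean dimension of full shifts, and of finite group actions, through the quantity
\begin{equation}\label{stable}
\lim_{\epsilon\to0}\lim_{N\to\infty}\frac{\Widim_\epsilon(K^N,\rho_\infty)}{N},
\end{equation}
where $K$ is the alphabet or the phase space. Replacing $K$ by $K^n$ multiplies \eqref{stable} by $n$, so \eqref{formula} holds in these two classes as well. The general case remained open:
\begin{itemize}\item
Does \eqref{formula} hold for every action of a sofic group, with the same sequence $\Sigma$ on both sides?
\end{itemize}
This question is not studied in \cite{JQ2}. The lack of such a formula is named there as an obstacle (Subsection 3.4) and is then bypassed.

We answer it in the negative. Call $\Sigma$ \textit{expanding} if it consists of genuine actions on finite sets with a uniform spectral gap (see Subsection 2.2).

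\begin{theorem}[Main theorem 1]\label{main1}
Let $\Sigma$ be an expanding sofic approximation sequence for a group $G$. There is a continuous action of $G$ on a compact metrizable space $Y$ such that $Y\times Y$ is equivariantly homeomorphic to $Y$ and $\mdim_\Sigma(Y,G)=1$. In particular,
$$\mdim_\Sigma(Y^n,G)=1\qquad\text{for all }n\in\N.$$
\end{theorem}

The diagonal embedding always gives $\mdim_\Sigma(X^n,G)\ge\mdim_\Sigma(X,G)$. So no stronger failure of \eqref{formula} is possible.

The example also bears on the role of $\Sigma$. Li \cite[Section 2]{Li} left open whether the choice of $\Sigma$ matters, and X.~Li and Liu \cite{LL} recently showed that it does. We find that even repeating the same finite actions changes the value. Let $\Sigma^{(n)}$ be obtained from $\Sigma$ by replacing each member with the disjoint union of $n$ copies of it.

\begin{theorem}[Main theorem 2]\label{main2}
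The action in Theorem \ref{main1} satisfies $\mdim_{\Sigma^{(n)}}(Y,G)=1/n$ for all $n\in\N$.
\end{theorem}

\subsection{Strategy}
We take two ideas from \cite{JQ2}. The first is to examine the powers of a space at a fixed scale, rather than their dimension. The second is that a small proportion of uncontrolled coordinates can be recorded continuously in cones, at negligible cost; an earlier form of this device appears in \cite[Section 3]{Li}.

In the setting of \cite{JQ2}, a space of microstates already is a very high power. That is why squaring causes no anomaly there. We arrange the opposite situation. If $G$ acts trivially on a space $B$, then a microstate on an expander is almost constant in $B$. (Compare Bowen's example recalled in \cite[Section 2]{Li}.) Thus the $n$-th power of a system over $B$ sees just $B^n$, and an anomaly of $B\times B$ can survive. Two difficulties remain.
\begin{itemize}
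\item \textit{A single parameter has to influence a positive proportion of all coordinates.} We let the parameter prescribe how the coordinates are shared between two finely interleaved subsets of the interval. Once we have chosen the lighter subset, we may round off all coordinates outside it. The dimension therefore depends on whether such choices can be made continuously.
\item \textit{The choices must be impossible on $B$, but possible on $B\times B$ at every scale.} For this we need infinitely many maps to spheres, each with null-homotopic smash square, whose finite smash products are all stably essential. We extract them from the Brown--Comenetz dual of the sphere spectrum.
\end{itemize}

Several points have precedents. Splitting a cube into pieces of smaller width goes back to Gromov, and is used by Balitskiy and Berdnikov \cite{BB} and by Tsukamoto \cite{TsukamotoH}. Our gluing of maps of rapidly decreasing scales is in the spirit of selection theorems for $C$-spaces \cite{Uspenskij}. Acyclicity phenomena from homotopy theory were brought to dimension theory by Dranishnikov \cite{Dranishnikov} and by Dydak and Walsh \cite{DW}. A gain of dimension on passing to powers also underlies the recent work \cite{OAI,EN} on the radius of comparison.

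\subsection{Quantitative main result}
The space $Y$ is an infinite product. The phenomenon is already visible in its factors, which are cut out of the shift on $[-1,1]^G$ by a parameter.

\begin{theorem}[Main theorem 3]\label{main3}
There is a compact metrizable space $B$ with the following property. Let $\Sigma$ be an expanding sofic approximation sequence for $G$, let $G$ act trivially on $B$, and let $\kappa>0$. Then some closed invariant set $X\subset B\times[-1,1]^G$ satisfies
$$1-\kappa\le\mdim_\Sigma(X^n,G)\le1\qquad\text{for all }n\in\N.$$
\end{theorem}

\subsection{Further discussion on open problems}
Our examples have fixed points, and our proofs need the spectral gap. We therefore leave two questions unanswered.
\begin{itemize}
\item Can \eqref{formula} fail for a minimal action?
\item Does \eqref{formula} fail, for some $\Sigma$, over every nonamenable sofic group?
\end{itemize}

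\subsection{Organization of the paper}
Section 2 fixes the notation. Section 3 defines the examples, states the main proposition and derives the three theorems from it. The parameter space is built in Section 4. Sections 5 and 6 prove the two halves of the main proposition.

\section{Review of sofic mean dimension}

\subsection{Group actions}
Groups are countable and discrete, with identity $e$. We write $\N=\{1,2,\dots\}$, $[d]=\{1,\dots,d\}$ and $I=[-1,1]$. The shift on $I^G$ is $(gx)_h=x_{hg}$. Products of actions carry the diagonal action. The space $\Prob(X)$ of Borel probability measures has the weak$^*$ topology.

\subsection{Expanding sequences}
A sequence of homomorphisms $\Sigma=\{\sigma_i:G\to\Sym(d_i)\}_{i\in\N}$ is a \textbf{sofic approximation sequence} if $d_i\to\infty$ and, for every $g\ne e$, the proportion of points fixed by $\sigma_i(g)$ tends to $0$. (In general one allows approximate homomorphisms. We shall not need them.) For $h\in\R^d$ put $\|h\|_2^2=d^{-1}\sum_vh(v)^2$.

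We call $\Sigma$ \textbf{expanding} if there are a nonempty finite symmetric set $S\subset G$ and $\lambda>0$ such that the operators
$$(Q_ih)(v)=\frac1{|S|}\sum_{s\in S}h(\sigma_i(s)v)$$
satisfy
\begin{equation}\label{gap}
\|h-Q_ih\|_2\ge\lambda\|h\|_2\quad\text{for all $i$ and all $h\in\R^{d_i}$ of mean zero.}
\end{equation}

If $G$ is an infinite Kazhdan group, any decreasing chain of finite index normal subgroups with trivial intersection gives such a sequence. For free groups of finite rank at least two, viewed as finite index subgroups of $\mathrm{SL}_2(\Z)$, one can use the congruence quotients. See \cite{Lubotzky} for both facts.

\subsection{$\epsilon$-embeddings and $\epsilon$-width dimension}
Let $(X,\rho)$ be a compact metric space. A continuous map from $X$ to a compact metrizable space $P$ is an \textbf{$\epsilon$-embedding} if any two points with the same image are at distance less than $\epsilon$. The least possible value of $\dim P$ is $\Widim_\epsilon(X,\rho)$. It is finite. On $X^d$ we use the metrics
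$$\rho_\infty(\phi,\psi)=\max_v\rho(\phi_v,\psi_v),\qquad
\rho_2(\phi,\psi)=\Big(\frac1d\sum_v\rho(\phi_v,\psi_v)^2\Big)^{1/2}.$$

We use three classical facts about compact metrizable spaces \cite{Engelking}. Dimension is subadditive under products. The dimension of a finite union of compact sets is the largest of their dimensions. Finally, there is the theorem on partitions:
\begin{itemize}\item
If $\dim P<d$ and $(C_v^+,C_v^-)$, $v\in[d]$, are pairs of disjoint closed subsets of $P$, then there is a continuous $\psi:P\to I^d\setminus\{0\}$ with $\psi_v=\pm1$ on $C_v^\pm$.
\end{itemize}

The next lemma isolates the cone argument of \cite[Sections 4 and 5]{JQ2}.

\begin{lemma}\label{cone}
Let $M\subset X^d$ be nonempty and closed. Let $\Psi:M\to\R^k$ and $J_v:M\to[0,1]$ $(v\in[d])$ be continuous. Assume that each $\phi\in M$ has $J_v(\phi)>0$ for at most $\eta d$ indices $v$. Assume also that $\Psi(\phi)=\Psi(\psi)$ and $J_v(\phi)=J_v(\psi)=0$ together imply $\rho(\phi_v,\psi_v)<\epsilon$. Then
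$$\Widim_\epsilon(M,\rho_\infty)\le\dim\Psi(M)+\eta d\,(1+\Widim_\epsilon(X,\rho)).$$
\end{lemma}
\begin{proof}
Take an $\epsilon$-embedding $f:X\to P$ with $\dim P=\Widim_\epsilon(X,\rho)$, and let $CP=([0,1]\times P)/(\{0\}\times P)$. The map
$$\phi\mapsto\big(\Psi(\phi),\,([J_v(\phi),f(\phi_v)])_{v\in[d]}\big)\in\Psi(M)\times(CP)^d$$
is an $\epsilon$-embedding, because the $v$-th cone coordinate determines $J_v(\phi)$, and also determines $f(\phi_v)$ when $J_v(\phi)>0$. At most $\eta d$ cone coordinates differ from the vertex. So the image lies in finitely many copies of spaces $\Psi(M)\times(CP)^j$ with $j\le\eta d$.
\end{proof}

\subsection{Sofic mean dimension}
Let $G$ act continuously on $(X,\rho)$. For a finite set $F\subset G$, $\delta>0$ and $\sigma:G\to\Sym(d)$, the space of microstates is
$$\Map(\rho,F,\delta,\sigma)=\{\phi\in X^d:\rho_2(\phi\circ\sigma(g),g\phi)\le\delta\text{ for all }g\in F\}.$$
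The \textbf{sofic mean dimension} is
$$\mdim_\Sigma(X,G)=\sup_{\epsilon>0}\,\inf_{F,\delta}\,\limsup_{i\to\infty}\frac{\Widim_\epsilon(\Map(\rho,F,\delta,\sigma_i),\rho_\infty)}{d_i}.$$
It does not depend on $\rho$, and it does not increase on passing to a closed invariant subset. See \cite[Section 2]{Li} and \cite[Appendix A]{JQ2}.

\section{Main proposition}

\subsection{Statement of the main proposition}
From now on we fix an expanding sequence $\Sigma$, together with $S$ and $\lambda$. The following lemma, proved in Section 4, provides the parameter space.

\begin{lemma}\label{parameter}
There are a compact metrizable space $B$, a partition of $\N$ into consecutive nonempty finite intervals $\Lambda_1,\Lambda_2,\dots$, and continuous functions
$$\pi_l:B\to I,\qquad\theta_l,\theta'_l:B\times B\to I\qquad(l\in\N)$$
with the following properties.
\begin{itemize}
\item[\textup{(B1)}] Let $N\in\N$, and let $U_l$ $(l\in\N)$ and $V_j$ $(j\in[N])$ be continuous real functions of $(b,a)\in B\times I^N$. Suppose that $\pi_l(b)U_l(b,a)\ge0$ whenever $|\pi_l(b)|=1$, and that $a_jV_j(b,a)\ge0$ whenever $|a_j|=1$. Then all these functions have a common zero.
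\item[\textup{(B2)}] $\theta_l(b,b')\pi_l(b)\ge0$ and $\theta'_l(b,b')\pi_l(b')\ge0$ for all $l,b,b'$.
\item[\textup{(B3)}] For all $k,b,b'$ there is $l\in\Lambda_k$ with $|\theta_l(b,b')|=1$ or $|\theta'_l(b,b')|=1$.
\end{itemize}
\end{lemma}

Let $\xi:\R\to I$ be the continuous function of period $1$ which equals $1$ on $[0.1,0.4]$, equals $-1$ on $[0.6,0.9]$, and is affine on the remaining intervals. Put $\xi_l(a)=\xi(20^la)$. Note that $\xi_l(0)=0$.

Fix a countable uniformly dense subset $\mathcal W$ of $\{w\in C(I,[0,1]):w(0)=0\}$. Choose $w_l\in\mathcal W$ $(l\in\N)$ so that $w_l$ is the same for all $l$ in a block $\Lambda_k$, and every element of $\mathcal W$ is used by infinitely many blocks. We call this common element the \textit{weight} of the block. Define
$$\varphi_l(b,a)=w_l(a)\big(\xi_l(a)-\pi_l(b)\big)\qquad(b\in B,\ a\in I).$$
Thus $|\varphi_l|\le2$ and $\varphi_l(b,0)=0$.

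Let $G$ act on $B\times I^G$, trivially on $B$. We also regard $\varphi_l$ as the function $(b,x)\mapsto\varphi_l(b,x_e)$ on this space. For a function $f$ on $B\times I^G$ put $(Tf)(z)=|S|^{-1}\sum_{s\in S}f(sz)$. For $m\in\N$ let
$$X_m=\Big\{z\in B\times I^G:\ \Big|\sum_{j=0}^{N-1}(T^j\varphi_l)(gz)\Big|\le m2^l\ \text{ for all }l,N\in\N,\ g\in G\Big\}.$$
This set is closed and invariant. It contains the fixed points $(b,0)$. Integrating the defining inequality and letting $N\to\infty$, we get
\begin{equation}\label{mean}
\int\varphi_l\,d\mu=0\quad\text{for every invariant $\mu\in\Prob(X_m)$ and every $l$.}
\end{equation}

\begin{theorem}\label{main0}\textup{(Main proposition).}
\begin{itemize}
\item[\textup{(i)}] For every $m\in\N$ we have $\mdim_\Sigma(X_m,G)\ge1-22/(\lambda m)^2$.
\item[\textup{(ii)}] For every sequence $(m_p)_{p\in\N}$ in $\N$ we have $\mdim_\Sigma(\prod_{p\in\N}X_{m_p},G)\le1$.
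\end{itemize}
\end{theorem}

\subsection{Proof of the main theorems}
In this subsection and the next we assume Theorem \ref{main0}. Let $(m_p)$ take every value in $\N$ infinitely often, and put $Y=\prod_pX_{m_p}$.

\begin{corollary}[=Theorem \ref{main1}]
The systems $Y\times Y$ and $Y$ are isomorphic, and $\mdim_\Sigma(Y,G)=1$.
\end{corollary}
\begin{proof}
An isomorphism is given by renumbering the factors. Each $X_m$ embeds in $Y$, since the other factors have fixed points. So (i) gives $\mdim_\Sigma(Y,G)\ge1$, and (ii) gives the reverse inequality.
\end{proof}

\begin{corollary}[=Theorem \ref{main2}]
We have $\mdim_{\Sigma^{(n)}}(Y,G)=1/n$.
\end{corollary}
\begin{proof}
Let $\rho$ be a metric on $Y$, let $\rho'$ be the maximum metric on $Y^n$, and identify $Y^{nd}$ with $(Y^n)^d$. Then $\rho'_\infty=\rho_\infty$ and $\rho_2\le\rho'_2\le\sqrt n\,\rho_2$. Hence
$$\Map(\rho',F,\delta,\sigma_i)\subset\Map(\rho,F,\delta,\sigma_i^{\oplus n})\subset\Map(\rho',F,\sqrt n\,\delta,\sigma_i).$$
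It follows that $n\cdot\mdim_{\Sigma^{(n)}}(Y,G)=\mdim_\Sigma(Y^n,G)=1$.
\end{proof}

\subsection{Proof of the quantitative main theorem}
\begin{corollary}[=Theorem \ref{main3}]
If $22/(\lambda m)^2\le\kappa$, then $1-\kappa\le\mdim_\Sigma(X_m^n,G)\le1$ for all $n$.
\end{corollary}
\begin{proof}
The system $X_m^n$ contains a copy of $X_m$ and embeds in $X_m^{\N}$.
\end{proof}

\section{The parameter space}
In this section we prove Lemma \ref{parameter}. We work in the stable homotopy category, with sphere spectrum $\mathbb S$ and Spanier--Whitehead duality $D$.

The Brown--Comenetz dual $\mathbb I$ of the sphere \cite{BC} is characterized by a natural isomorphism $[E,\mathbb I]\cong\Hom(\pi_0E,\mathbb Q/\Z)$. The one deep fact we need is
\begin{equation}\label{square}
\mathbb I\wedge\mathbb I=0.
\end{equation}
This is a known consequence of Lin's theorem \cite{Lin} that there are no nonzero maps from a suspension of $H\mathbb F_p$ to $\mathbb S$; see Hovey and Palmieri \cite[Section 7]{HP}. They work at one prime. The integral statement follows because $\mathbb I$ has torsion homotopy groups, and so is the wedge of its localizations at the primes.

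\begin{lemma}\label{step}
Let $A$ be a finite spectrum and $f:A\to\mathbb S$ a nonzero map. There are a finite spectrum $E$ and a map $g:E\to\mathbb S$ with $g\wedge g=0$ and $f\wedge g\ne0$.
\end{lemma}
\begin{proof}
Naturally in the finite spectrum $A$,
$$\pi_0(A\wedge\mathbb I)\cong[DA,\mathbb I]\cong\Hom([A,\mathbb S],\mathbb Q/\Z).$$
The map induced by $f\wedge\mathrm{id}_{\mathbb I}$ on $\pi_0$ is therefore dual to the homomorphism $[\mathbb S,\mathbb S]\to[A,\mathbb S]$ that sends $1$ to $f$. So it is nonzero.

Write $\mathbb I$ as the directed union of its finite subspectra. A map from a finite spectrum into a directed union factors through some stage, and if it is zero in the union then it is zero at some stage. Hence there is a finite subspectrum $\iota:E_1\to\mathbb I$ with $f\wedge\iota\ne0$. By \eqref{square} there is also a larger finite subspectrum $E_2$ such that the inclusion $h:E_1\to E_2$ satisfies $h\wedge h=0$. Since $f\wedge\iota$ factors through $f\wedge h$, we have $f\wedge h\ne0$.

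Let $E=E_1\wedge DE_2$, and let $g:E\to\mathbb S$ be adjoint to $h$. Up to permuting factors, $g\wedge g$ and $f\wedge g$ are adjoint to $h\wedge h$ and $f\wedge h$, respectively.
\end{proof}

For a finite complex $K$, let $CK$ be the cone over $K$, with points $[r,u]$ and vertex at $r=0$. We identify the join $K*K'$ with the subset $\{\max(r,r')=1\}$ of $CK\times CK'$. Then $CK\times CK'$ is the cone over $K*K'$. In particular $\partial I^j*\partial I^{j'}=\partial I^{j+j'}$.

\begin{lemma}\label{joins}
There are finite complexes $K_k$ and maps $\gamma_k:K_k\to\partial I^{j_k}$ $(k\in\N)$ such that
\begin{itemize}
\item[\textup{(a)}] every $\gamma_k*\gamma_k$ is null-homotopic;
\item[\textup{(b)}] $\gamma_1*\dots*\gamma_L*\mathrm{id}_{\partial I^N}$ is not null-homotopic, for any $L,N\in\N$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{step} first to $f=\mathrm{id}_{\mathbb S}$, and then successively to $f=g_1\wedge\dots\wedge g_{k-1}$. We obtain maps $g_k$ from finite spectra to $\mathbb S$, with $g_k\wedge g_k=0$ and $g_1\wedge\dots\wedge g_L\ne0$ for all $L$.

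A suitable suspension of $g_k$ is represented by a based map $\gamma_k$ from a finite complex to a sphere. Some suspension of $\gamma_k\wedge\gamma_k$ is null-homotopic. After suspending $\gamma_k$ further, we may assume that $\gamma_k\wedge\gamma_k$ itself is null-homotopic. For based finite complexes there is a natural homotopy equivalence from the join to the suspension of the smash product. This gives (a). It also shows that the map in (b) stably represents a suspension of $g_1\wedge\dots\wedge g_L$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{parameter}]
Put $B=\prod_kCK_k$, and let $\Lambda_k$ have $j_k$ elements. If the $k$-th coordinate of $b$ is $[r,u]$, define
$$(\pi_l(b))_{l\in\Lambda_k}=\max(2r-1,0)\,\gamma_k(u).$$

By (a), the map $\gamma_k*\gamma_k$ extends to a continuous map $\Theta_k:CK_k\times CK_k\to\partial I^{2j_k}$. If $b,b'$ have $k$-th coordinates $[r,u]$ and $[r',u']$, define
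$$\big((\theta_l(b,b'))_{l\in\Lambda_k},(\theta'_l(b,b'))_{l\in\Lambda_k}\big)=\Theta_k\big([\min(2r,1),u],[\min(2r',1),u']\big).$$
Property (B3) holds because $\Theta_k$ takes values in the boundary of the cube. If $\pi_l(b)\ne0$ for some $l\in\Lambda_k$, then $r>1/2$, so $\Theta_k$ is evaluated on the join and $(\theta_l(b,b'))_{l\in\Lambda_k}=\gamma_k(u)$. The same reasoning applies to $b'$. This proves (B2).

For (B1), by compactness it suffices to treat the functions $V_j$ together with the $U_l$ for $l\in\Lambda_1\cup\dots\cup\Lambda_L$. Freeze the coordinates of $B$ beyond the $L$-th. We are left with the contractible space $Z=CK_1\times\dots\times CK_L\times I^N$ and two maps
$$\Pi=((\pi_l),(a_j)):Z\to I^M,\qquad W=((U_l),(V_j)):Z\to\R^M,$$
where $M=j_1+\dots+j_L+N$. The set $\partial Z=\Pi^{-1}(\partial I^M)$ is the join $K_1*\dots*K_L*\partial I^N$. Deforming $\max(2r-1,0)$ linearly to $r$ shows that $\Pi|_{\partial Z}$ is homotopic to the map in (b).

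Suppose that $W$ has no zero. At each point of $\partial Z$ some coordinate of $\Pi$ is $\pm1$, and the corresponding coordinate of $W$ does not have the opposite sign. So the segment from $\Pi$ to $W$ avoids $0$ on $\partial Z$. Since $Z$ is contractible, $\Pi|_{\partial Z}$ is null-homotopic in $\R^M\setminus\{0\}\simeq\partial I^M$. This contradicts (b).
\end{proof}

\section{Sofic mean dimension of one factor}
In this section we prove Statement (i) of Theorem \ref{main0}. The idea is to start from an arbitrary configuration on the finite model, to fit a parameter to it, and to move a few coordinates to $0$ so that the bounds defining $X_m$ hold. These adjustments depend on each other, and (B1) makes them all at once.

Fix $m$ and a metric $\rho$ on $X_m$, and put $\kappa=22/(\lambda m)^2$. Choose $\epsilon>0$ such that $\rho((b,x),(b',x'))<\epsilon$ implies $|x_e-x'_e|<2$.

\begin{lemma}[Estimate from below]
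For all $F$, $\delta$ and $i$,
$$\Widim_\epsilon(\Map(\rho,F,\delta,\sigma_i),\rho_\infty)\ge(1-\kappa)d_i.$$
\end{lemma}
\begin{proof}
We drop the index $i$. For $(b,a,c)\in Z=B\times I^d\times[0,1]^d$ put
$$y_v=(1-c_v)a_v,\qquad u_l(v)=\varphi_l(b,y_v),\qquad\bar u_l=\frac1d\sum_vu_l(v).$$
By \eqref{gap} there is a unique $h_l\in\R^d$ of mean zero with $h_l-Qh_l=u_l-\bar u_l$. It depends continuously on $(b,a,c)$, and $\|h_l\|_2\le2/\lambda$. In particular $|h_l(v)|\le2\sqrt d/\lambda$ for all $l$, so
$$R_v=\sup_l\frac{|h_l(v)|}{m2^l}$$
is a continuous function on $Z$. Let $\chi(R)=\min\{1,\max\{0,4R-1\}\}$, and let $Z_0\subset Z$ be the compact set defined by
\begin{equation}\label{system}
\bar u_l=0\quad(l\in\N),\qquad c_v=\chi(R_v)\quad(v\in[d]).
\end{equation}

We claim that $|h_l(v)|\le m2^{l-1}$ on $Z_0$, for all $l$ and $v$. Suppose that the maximum of $h_l$ exceeds $m2^{l-1}$. At any $v$ where it is attained we have $R_v>1/2$, hence $c_v=1$, $y_v=0$ and $u_l(v)=0$. So $h_l(v)=(Qh_l)(v)$, and the maximum is also attained at every $\sigma(s)v$ with $s\in S$. By \eqref{gap}, the only nonempty $\sigma(S)$-invariant subset of $[d]$ is $[d]$. Thus $h_l$ is a positive constant, although it has mean zero. The minimum is treated in the same way, and the claim follows.

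For a point of $Z_0$ define
$$\phi_v=\big(b,(y_{\sigma(g)v})_{g\in G}\big)\in B\times I^G\qquad(v\in[d]).$$
Then $g\phi_v=\phi_{\sigma(g)v}$ for all $g\in G$, and
$$\sum_{j=0}^{N-1}(T^j\varphi_l)(\phi_v)=\sum_{j=0}^{N-1}(Q^ju_l)(v)=h_l(v)-(Q^Nh_l)(v).$$
By the claim, this is at most $m2^l$ in absolute value. Hence $\phi_v\in X_m$, and we obtain a continuous map $\phi:Z_0\to\Map(\rho,F,\delta,\sigma)$.

Few coordinates have been moved. Indeed, $c_v>0$ forces $|h_l(v)|>m2^{l-2}$ for some $l$. By Chebyshev's inequality the number of such $v$ is at most
$$d\sum_{l\ge1}\frac{4/\lambda^2}{m^24^{l-2}}=\frac{64\,d}{3\lambda^2m^2}\le\kappa d.$$
So on $Z_0$ the vector $a-y$ belongs to the set $\Xi$ of points of $I^d$ with at most $\kappa d$ nonzero entries. Note that $\dim\Xi\le\kappa d$.

Let $f:\Map(\rho,F,\delta,\sigma)\to P$ be any $\epsilon$-embedding, and consider
$$\Gamma=(f\circ\phi,\ a-y):Z_0\to P\times\Xi.$$
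If $(b,a,c)$ and $(b',a',c')$ have the same image, then $|a_v-a'_v|=|y_v-y'_v|<2$ for all $v$. So for each $v$ the compact sets $C_v^\pm=\Gamma(Z_0\cap\{a_v=\pm1\})$ are disjoint.

Suppose that $\dim(P\times\Xi)<d$. The theorem on partitions gives a continuous map $\psi:P\times\Xi\to I^d\setminus\{0\}$ with $\psi_v=\pm1$ on $C_v^\pm$. By Tietze's theorem, $\psi_v\circ\Gamma$ extends to a continuous function $V_v$ on $Z$ which equals $\pm1$ on $\{a_v=\pm1\}$. Identify $[0,1]$ with $I$ by the increasing affine map. The functions
$$-\bar u_l\quad(l\in\N),\qquad V_v\quad(v\in[d]),\qquad c_v-\chi(R_v)\quad(v\in[d])$$
satisfy the sign conditions of (B1). For the first family this is because $w_l\ge0$ and $|\xi_l|\le1$. So they have a common zero. By \eqref{system} this point lies in $Z_0$, and $\psi\circ\Gamma$ vanishes there, which is impossible. We conclude that $\dim P+\kappa d\ge d$.
\end{proof}

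\section{Sofic mean dimension of products}
In this section we prove Statement (ii) of Theorem \ref{main0}. We need two preparations. The first explains why all the factors together have only one dimension to share.

\begin{lemma}\label{share}
Let $\mu_1,\dots,\mu_n\in\Prob(I)$, and let $A_1,\dots,A_n$ be Borel subsets of $I\setminus\{0\}$. Suppose that for all $p\ne q$ and all $w\in\mathcal W$ there is $r\in\{p,q\}$ with
\begin{equation}\label{half}
\int_{A_r}w\,d\mu_r\le\int_{I\setminus A_r}w\,d\mu_r.
\end{equation}
Then $\sum_p\mu_p(A_p)\le1$.
\end{lemma}
\begin{proof}
Put $\omega=\sum_p\mu_p$. By approximation in $L^1(\omega)$, the hypothesis holds for every Borel function $w:I\to[0,1]$ with $w(0)=0$. Let $A'_p$ be the part of $A_p$ where $d\mu_p/d\omega>0$. Taking for $w$ the indicator of $A'_p\cap A'_q$ gives $\omega(A'_p\cap A'_q)=0$ for $p\ne q$. After removing null sets, we may assume that the sets $A'_p$ are disjoint. Put $a_{pq}=\mu_p(A'_q)$ and $a_p=a_{pp}=\mu_p(A_p)$. Then $\sum_qa_{pq}\le1$ for each $p$.

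We claim that $a_{pq}a_{qp}\ge a_pa_q$. Otherwise $p\ne q$, and there are $\alpha,\beta\in(0,1]$ with $\alpha a_p>\beta a_{pq}$ and $\beta a_q>\alpha a_{qp}$. For $w=\alpha1_{A'_p}+\beta1_{A'_q}$ we get
$$\int_{A_p}w\,d\mu_p\ge\alpha a_p>\beta a_{pq}\ge\int_{I\setminus A_p}w\,d\mu_p,$$
and similarly for $q$. This contradicts the hypothesis. Using the claim,
$$\sum_pa_p\ge\sum_{p,q}\frac{a_pa_{pq}+a_qa_{qp}}2\ge\sum_{p,q}\sqrt{a_pa_qa_{pq}a_{qp}}\ge\Big(\sum_pa_p\Big)^2.\qedhere$$
\end{proof}

The second preparation is a family of rounding maps. Let $l_0\le L$. For $\mathbf t=(t_l)_{l_0\le l\le L}$ with $t_l\in I$, put
$$A(\mathbf t)=\{a\in I:\ \xi_l(a)=-t_l\text{ for every $l$ with }|t_l|=1\}.$$

\begin{lemma}\label{round}
There are a real function $H(\mathbf t,a)$, continuous in $(\mathbf t,a)$, and a finite set $\mathcal F$ of continuous real functions of $\mathbf t$, such that for all $\mathbf t$ and all $a\in I$:
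\begin{itemize}
\item[\textup{(a)}] $|H(\mathbf t,a)-a|\le2\cdot20^{-l_0}$;
\item[\textup{(b)}] if $a\notin A(\mathbf t)$, then $H(\mathbf t,a)=f(\mathbf t)$ for some $f\in\mathcal F$.
\end{itemize}
\end{lemma}
\begin{proof}
Define continuous functions $f^\pm:\R\to\R$ with $f^\pm(a+1)=f^\pm(a)+1$ as follows. The function $f^+$ vanishes on $[-0.2,0.7]$ and is affine on $[0.7,0.8]$. The function $f^-$ vanishes on $[-0.7,0.2]$ and is affine on $[0.2,0.3]$. Then $|f^\pm(a)-a|\le1$, and by the definition of $\xi$,
\begin{equation}\label{flat}
\xi(a)\ne\mp1\ \text{ and }\ |a'-a|\le0.1\quad\Longrightarrow\quad f^\pm(a')\in\Z.
\end{equation}
For $t\in I$ put
$$f_{l,t}(a)=(1-|t|)\,a+|t|\,20^{-l}f^\pm(20^la),$$
where $\pm$ is the sign of $t$. This is continuous in $(t,a)$ and differs from $a$ by at most $20^{-l}$. Define
$$H(\mathbf t,\cdot)=f_{l_0,t_{l_0}}\circ f_{l_0+1,t_{l_0+1}}\circ\dots\circ f_{L,t_L},$$
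so that the finest scale acts first. Then (a) holds.

If $a\notin A(\mathbf t)$, choose $l$ with $|t_l|=1$ and $\xi_l(a)\ne-t_l$. The maps of index greater than $l$ send $a$ to a point $a'$ with $|a'-a|\le20^{-l}/19$. By \eqref{flat}, the point $c=f_{l,t_l}(a')$ belongs to the finite set $20^{-l}\Z\cap[-2,2]$. Moreover
$$H(\mathbf t,a)=f_{l_0,t_{l_0}}\circ\dots\circ f_{l-1,t_{l-1}}(c),$$
where an empty composition is the identity. As $l$ and $c$ vary, the right-hand side runs through finitely many continuous functions of $\mathbf t$.
\end{proof}

Now let $Y=\prod_pX_{m_p}$ for an arbitrary sequence $(m_p)$, and let $\rho$ be a metric on $Y$. Statement (ii) follows from the next lemma, since $d_i\to\infty$.

\begin{lemma}[Estimate from above]
For all $\epsilon,\eta>0$ there are $F$, $\delta$ and a constant $C$ such that, for every $i$,
$$\Widim_\epsilon(\Map(\rho,F,\delta,\sigma_i),\rho_\infty)\le C+(1+2\eta)d_i.$$
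\end{lemma}
\begin{proof}
For $z\in Y$, let $b_p(z)\in B$ be the parameter of its $p$-th component, and let $x_p(z)\in I$ be the coordinate of that component at $e$. Write $b(z)=(b_p(z))_p\in B^{\N}$. For $\nu\in\Prob(Y)$ put $\nu_p=(x_p)_*\nu$.

\medskip\noindent\textit{Step 1: finitely many coordinates.}
The functions $z\mapsto x_p(gz)$ and the continuous functions of $b(z)$ together separate points. By compactness there are $n\ge2$, a finite set $F_0\subset G$, $\zeta>0$ and a continuous map $\beta:Y\to\R^N$ depending only on $b(z)$, such that
\begin{equation}\label{separate}
\left.\begin{aligned}
&\|\beta(z)-\beta(z')\|_\infty\le\zeta,\\
&|x_p(gz)-x_p(gz')|\le\zeta\quad(p\le n,\ g\in F_0)
\end{aligned}\right\}\quad\Longrightarrow\quad\rho(z,z')<\epsilon.
\end{equation}
Choose $k_0$ so large that $l_0=\max\Lambda_{k_0}$ satisfies $2\cdot20^{-l_0}\le\zeta/4$.

\medskip\noindent\textit{Step 2: choosing signs.}
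Assign to each $k>k_0$ a pair $p_k<q_k$ in $[n]$, in such a way that every pair occurs together with every weight in $\mathcal W$. This is possible because each weight is used by infinitely many blocks. For $p\le n$ and $l\ge l_0$ we define continuous functions $\vartheta_{p,l}:Y\to I$. Put $\vartheta_{p,l_0}=1$ for all $p$. For $l\in\Lambda_k$ with $k>k_0$, put
$$\vartheta_{p_k,l}=\theta_l(b_{p_k},b_{q_k}),\qquad\vartheta_{q_k,l}=\theta'_l(b_{p_k},b_{q_k}),$$
and $\vartheta_{p,l}=0$ for the other $p$. For $\nu\in\Prob(Y)$, let $t_{p,l}(\nu)$ be the point of $I$ nearest to $2\int\vartheta_{p,l}\,d\nu$. Write $\mathbf t_p^L(\nu)=(t_{p,l}(\nu))_{l_0\le l\le L}$.

Let $\mathcal M$ be the compact set of invariant measures on $Y$ for which $b$ is almost surely constant. We claim that there are $L$ and an open neighbourhood $\mathcal O$ of $\mathcal M$ in $\Prob(Y)$ with
\begin{equation}\label{budget}
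\sum_{p\le n}\nu_p\big(A(\mathbf t_p^L(\nu))\big)<1+\eta\qquad(\nu\in\mathcal O).
\end{equation}

To see this, fix $\mu\in\mathcal M$. Then $b_p$ and $\vartheta_{p,l}$ are $\mu$-almost surely constant, and we denote their values by $\bar b_p$ and $\tau_{p,l}$. Put
$$A_p=\{a\in I:\ \xi_l(a)=-\tau_{p,l}\text{ for every $l\ge l_0$ with }|\tau_{p,l}|=1\}.$$
Since $\tau_{p,l_0}=1$ and $\xi_{l_0}(0)=0$, we have $0\notin A_p$.

We check the hypothesis of Lemma \ref{share}. Given $p<q$ and $w\in\mathcal W$, take a block $\Lambda_k$, $k>k_0$, with this pair and this weight. By (B3) there are $l\in\Lambda_k$ and $r\in\{p,q\}$ such that $\tau=\tau_{r,l}$ is $\pm1$. By (B2) we have $\tau\pi_l(\bar b_r)\ge0$. Applying \eqref{mean} to the $r$-th factor gives
$$\int w\,\tau\xi_l\,d\mu_r=\tau\pi_l(\bar b_r)\int w\,d\mu_r\ge0.$$
The function $\tau\xi_l$ equals $-1$ on $A_r$ and is at most $1$ elsewhere. So \eqref{half} holds, and Lemma \ref{share} yields $\sum_p\mu_p(A_p)\le1$.

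Let $A_p^L$ be defined like $A_p$, using only the indices $l\le L$. These closed sets decrease to $A_p$. Choose $L(\mu)$ with $\sum_p\mu_p(A_p^{L(\mu)})<1+\eta$. There is an open neighbourhood of $\mu$ on which
\begin{itemize}
\item $\sum_p\nu_p(A_p^{L(\mu)})<1+\eta$, by upper semicontinuity;
\item $t_{p,l}(\nu)=\tau_{p,l}$ whenever $l\le L(\mu)$ and $|\tau_{p,l}|=1$, because of the factor $2$ in the definition of $t_{p,l}$.
\end{itemize}
For such $\nu$ and any $L\ge L(\mu)$ we have $A(\mathbf t_p^L(\nu))\subset A_p^{L(\mu)}$. Cover $\mathcal M$ by finitely many of these neighbourhoods and take the largest $L(\mu)$. This proves \eqref{budget}.

\medskip\noindent\textit{Step 3: microstates.}
For $\phi\in Y^{d_i}$, let $\nu^\phi=d_i^{-1}\sum_v\delta_{\phi_v}$ be its empirical measure. Let $E_v(\phi)$ be the largest of the numbers
$$\Big\|\beta(\phi_v)-\int\beta\,d\nu^\phi\Big\|_\infty,\qquad|x_p(g\phi_v)-x_p(\phi_{\sigma_i(g)v})|\quad(p\le n,\ g\in F_0).$$

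Consider $\phi\in\Map(\rho,F,\delta,\sigma_i)$ as $F$ exhausts $G$ and $\delta\to0$. For fixed $f\in C(Y)$ and $g\in G$, the function $v\mapsto f(g\phi_v)-f(\phi_{\sigma_i(g)v})$ tends to $0$ in $\|\cdot\|_2$, uniformly in $\phi$ and $i$. This follows from uniform continuity. So every limit point of the measures $\nu^\phi$ is invariant.

If $f$ depends only on $b$, then $f(g\phi_v)=f(\phi_v)$. Taking $g\in S$ and using \eqref{gap}, we see that the variance of $v\mapsto f(\phi_v)$ tends to $0$, again uniformly. Hence every limit point lies in $\mathcal M$. We also see that $v\mapsto E_v(\phi)$ tends to $0$ in $\|\cdot\|_2$.

By compactness of $\Prob(Y)$ and Chebyshev's inequality, we can therefore fix $F$ and $\delta$ such that, for all $i$ and all $\phi\in\Map(\rho,F,\delta,\sigma_i)$,
\begin{equation}\label{good}
\nu^\phi\in\mathcal O,\qquad|\{v:E_v(\phi)>\zeta/4\}|\le\frac{\eta\,d_i}{1+\Widim_\epsilon(Y,\rho)}.
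\end{equation}

\medskip\noindent\textit{Step 4: the embedding.}
Fix $i$, and write $d=d_i$ and $M=\Map(\rho,F,\delta,\sigma_i)$. The set $M$ is nonempty, because $Y$ has a fixed point. With $H$ from Lemma \ref{round}, define the continuous map
$$\Psi(\phi)=\Big(\int\beta\,d\nu^\phi,\ \big(\mathbf t_p^L(\nu^\phi)\big)_{p\le n},\ \big(H(\mathbf t_p^L(\nu^\phi),x_p(\phi_v))\big)_{p\le n,\,v\in[d]}\Big)\qquad(\phi\in M).$$
The first two groups consist of at most $C=N+nL$ real coordinates.

By \eqref{budget} and \eqref{good}, at most $(1+\eta)d$ pairs $(p,v)$ satisfy $x_p(\phi_v)\in A(\mathbf t_p^L(\nu^\phi))$. For every other pair, Lemma \ref{round}(b) shows that the corresponding coordinate of $\Psi(\phi)$ is $f(\mathbf t_p^L(\nu^\phi))$ for some $f\in\mathcal F$. There are finitely many ways to choose the exceptional pairs and these functions $f$. Thus $\Psi(M)$ lies in a finite union of graphs of continuous maps, each defined on a cube of dimension at most $C+(1+\eta)d$. Hence
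$$\dim\Psi(M)\le C+(1+\eta)d.$$

Put $J_v(\phi)=\min\{1,\max\{0,E_v(\phi)-\zeta/4\}\}$. Suppose that $\Psi(\phi)=\Psi(\psi)$. By Lemma \ref{round}(a) and the choice of $l_0$, we have $|x_p(\phi_u)-x_p(\psi_u)|\le\zeta/2$ for all $p\le n$ and $u\in[d]$. If moreover $J_v(\phi)=J_v(\psi)=0$, then $\|\beta(\phi_v)-\beta(\psi_v)\|_\infty\le\zeta/2$, and
$$|x_p(g\phi_v)-x_p(g\psi_v)|\le\frac\zeta4+\frac\zeta2+\frac\zeta4=\zeta\qquad(p\le n,\ g\in F_0).$$
So $\rho(\phi_v,\psi_v)<\epsilon$ by \eqref{separate}. In view of \eqref{good}, Lemma \ref{cone} gives
$$\Widim_\epsilon(M,\rho_\infty)\le C+(1+\eta)d+\eta d.\qedhere$$
\end{proof}

\end{document}
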